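\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Va}{V_{\mathit{acc}}}
\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator{\samp}{SAMP}

\title{\Large A Last-Exit Argument for Deterministically Approximating\\
Random Walks in Graphs of Unbounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we want to know, to within $\pm\eps$, how likely an $n$-step random
walk from $u$ is to end at $v$ in a consistently labelled $d$-regular digraph.
We cannot see the graph, but we may name a sequence of $n$ edge labels and ask
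whether it leads from $u$ to $v$. Pyne and Vadhan (SOSA 2022) proved that
$\poly(dn/\eps)$ deterministic nonadaptive queries suffice, however large the
graph is.

We give a simpler proof. Fix a single sample $S$ of label sequences that fools
narrow branching programs. Output the fraction of $x\in S$ such that every
nonempty prefix of $x$ is completed to a walk ending at $v$ by at least an
$\eps/(2n)$ fraction of the suffixes from $S$. The analysis is one last-exit
decomposition. It uses no hitting set, and in particular it avoids the theorem
of Hoza, Pyne, and Vadhan (ITCS 2021) on hitting sets for unbounded width, on
which the original proof rests.

The same decomposition gives a short, self-contained proof of the full
Pyne--Vadhan reduction, which turns arbitrary deterministic samplers for
bounded-width permutation branching programs into samplers for unbounded width
while preserving explicitness and nonadaptivity.
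\end{abstract}

\section{Introduction}

Let $G$ be a $d$-regular digraph that is \emph{consistently labelled}: for each
$\sigma\in[d]$, following the edges labelled $\sigma$ permutes the vertices.
Fix vertices $u,v$ and a length $n$. An oracle tells us, for any $x\in[d]^n$,
whether the walk from $u$ with labels $x$ ends at $v$. The task is to estimate
the fraction of $x$ for which it does.

With randomness, one averages the answers to $O(1/\eps^2)$ random queries. Pyne
and Vadhan~\cite{PV22} showed that randomness can be dispensed with at a cost
of $\poly(dn/\eps)$ queries, a bound that does not involve the size of $G$.
This paper gives a simpler proof of their theorem. Like them, we work with
branching programs.

\subsection{Ordered Branching Programs}

\begin{definition}
An \textbf{ordered branching program} $B$ of length $n$ over the alphabet $[d]$
has disjoint finite layers of states $V_0,\ldots,V_n$, a start state
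$v_0\in V_0$, accept states $\Va\subseteq V_n$, and transition functions
$V_{i-1}\times[d]\to V_i$ for $i\in[n]$. For $x\in[d]^n$, we set $B(x)=1$ if
following $x_1,\ldots,x_n$ from $v_0$ leads into $\Va$, and $B(x)=0$ otherwise.
The program has \textbf{width} $w$ if every layer has at most $w$ states. It is
a \textbf{permutation branching program} if, for every $i$, each symbol induces
a bijection $V_{i-1}\to V_i$.
\end{definition}

The oracle above is a permutation branching program with one accept state,
whose layers are copies of the vertex set of $G$. Since $G$ is arbitrary, there
is no bound on its width.

We write $\E[f]$ for the average of $f$ over $[d]^n$, and $\E_S[f]$ for its
average over a multiset $S\subseteq[d]^n$. Throughout, $d\ge2$, and we round
$\eps$ down so that $1/\eps$ is an integer.

\begin{definition}[\cite{CH20,PV22}]
A \textbf{deterministic $\eps$-sampler} for a class of functions
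$f:[d]^n\to\{0,1\}$ is a deterministic oracle algorithm whose output is within
$\eps$ of $\E[f]$ whenever its oracle $f$ belongs to the class. It has
\textbf{query complexity} $q$ if it makes at most $q$ distinct queries to each
such $f$. It is \textbf{explicit} if it is uniform in the parameters and runs
in space $O(\log q)$, writing its queries on a write-only tape.\footnote{Nothing
changes if $q$ is required to be the exact maximum number of queries: pad with
dummy queries, or average over all inputs if $q\ge d^n$.} It is
\textbf{nonadaptive} if its queries do not depend on $f$, and
\textbf{averaging} if it outputs $\E_S[f]$ for a fixed $S$. In the last case we
say that $S$ \textbf{$\eps$-fools} the class.
\end{definition}

A random sample of size $\poly(dnw/\eps)$ fools all programs of width $w$
(Proposition~\ref{prop:random}). Unbounded width is different. For binary
permutation programs with one accept state, Hoza, Pyne, and Vadhan~\cite{HPV21}
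proved that averaging samplers need
$\exp(\widetilde\Omega(\log n\cdot\log(1/\eps)))$ queries, and gave a nearly
matching explicit construction. Explicit samplers that take signed averages do
better for small $\eps$~\cite{PV21,CHLTW23,CW26}, but their query bounds are
still superpolynomial.

The polynomial bound of~\cite{PV22} goes through \emph{hitters}. A
$\delta$-hitter for a class is a set containing an accepted input of every $f$
in the class with $\E[f]>\delta$. The proof has three stages. First, a
bounded-width sampler yields a bounded-width hitter. Second, by
\cite[Proposition~7.1]{HPV21}, a $\delta$-hitter for permutation programs of
width $O(n^2/\delta)$ is a $2\delta$-hitter for those of unbounded width with
one accept state. Third, this hitter selects a set of states, the program is
shown to be close to its restriction to those states, and a second sampler is
run on the restriction.

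\subsection{Our Contribution}

We reprove both main theorems of Pyne and Vadhan, stated here for any alphabet
and any bound $a\ge1$ on the number of accept states. The case $a=1$ of the
first is the result on random walks.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{PV22}}]\label{thm:exist}
Permutation branching programs of length $n$, unbounded width, and at most $a$
accept states have a nonadaptive deterministic $\eps$-sampler with query
complexity $\poly(dna/\eps)$.
\end{theorem}

Our proof of Theorem~\ref{thm:exist} is direct and uses one random sample. Pyne
and Vadhan deduce it from the following reduction, which also transfers
explicitness.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{PV22}}]\label{thm:reduce}
Suppose that for all $n,w,\eps$ we are given a deterministic $\eps$-sampler
$\samp_{n,w,\eps}$ for permutation branching programs of length $n$ and width
$w$, with query complexity $\poly(dnw/\eps)$. Then we can construct a
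deterministic $\eps$-sampler $\samp'_{n,a,\eps}$ for permutation branching
programs of length $n$, unbounded width, and at most $a$ accept states, with
query complexity $\poly(dna/\eps)$. It is explicit if the given samplers are
explicit, and nonadaptive if they are nonadaptive.
\end{theorem}

For Theorem~\ref{thm:reduce} we keep the algorithm of~\cite{PV22}, up to its
parameters, and simplify the analysis. The original argument approximates a
wide program by a narrow one twice, once inside the cited proposition
of~\cite{HPV21} and once in the third stage. We do so once, in
Lemma~\ref{lem:exit}. The only outside result used in this paper is Hoeffding's
inequality. The table compares the ingredients.

\begin{center}
\begin{tabular}{l|c|c|c}
 & \cite{PV22} & Theorem~\ref{thm:exist} & Theorem~\ref{thm:reduce}\\\hline
Bounded-width samplers used & 2 & 1 & 2\\
Approximation arguments & 2 (one cited) & 1 & 1\\
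Hitters for unbounded width & Yes & No & No\\
Restoring the permutation property & Yes & No & Yes
\end{tabular}
\end{center}

Several ideas below come from earlier work. Approximating a wide program from
below by discarding states goes back to~\cite{HPV21}; see~\cite{BHPP22} for
regular programs. From~\cite{PV22} we take the idea of testing the states along
a run by splicing prefixes to sampled suffixes, the observation that a suffix
is accepted from at most $a$ states of a layer, and the use of a sampler's
queries on the zero function as a hitter. Lemma~\ref{lem:perm} is a variant of
their dummy-state construction. Sampled estimates for individual states also
appear in the bounded-width samplers of Cheng and Hoza~\cite{CH20} and of Pyne,
Raz, and Zhan~\cite{PRZ23}, and last-exit decompositions are a standard tool
for Markov chains. What we add is the pair of changes described next.

\subsection{Proof Overview}

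We would like one sample $S$ both to choose the states to keep and to estimate
the acceptance probability of what remains. There are two obstacles.

The first is circularity. If we keep every state from which \emph{some} suffix
in $S$ is accepted, as in~\cite{PV22}, we may keep $a|S|$ states per layer,
which is too many for $S$ to fool. So we keep a state only if a
\emph{$\delta$ fraction} of the suffixes are accepted from it. This leaves at
most $a/\delta$ states per layer, whatever the size of $S$.

The second is that $S$ might mislead us into discarding an important state. The
program that starts at a discarded state has unbounded width, so $S$ need not
fool it. This is where~\cite{PV22} needs hitters for unbounded width. We
instead charge each lost input to the \emph{last} discarded state on its run.
From there on, the run stays among the kept states. That event is recognized by
a narrow program, which $S$ does fool.

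\subsection{Organization}

Section~\ref{sec:exit} defines restrictions and proves the last-exit lemma.
Section~\ref{sec:one} proves Theorem~\ref{thm:exist}, and
Section~\ref{sec:together} proves Theorem~\ref{thm:reduce}; these two sections
can be read independently. Appendix~\ref{app:random} contains the standard
union bound for random samples.

\section{Last Exits Control the Error}\label{sec:exit}

Fix a permutation branching program $B$ of length $n$ with at most $a$ accept
states. For $v\in V_i$ and $x\in[d]^n$, the \emph{run from $v$ on $x$} starts
at $v$ and follows $x_{i+1},\ldots,x_n$, ignoring the first $i$ symbols. Let
$B_v(x)\in\{0,1\}$ indicate that this run ends in $\Va$. Let $v_i(x)$ be the
state in layer $i$ of the run from $v_0$ on $x$. For all $x,y\in[d]^n$ and all
$i$,
\begin{align}
B_{v_i(x)}(y)&=B(x_{1..i}\,y_{i+1..n}),\label{eq:splice}\\
\sum_{v\in V_i}B_v(y)&\le a.\label{eq:count}
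\end{align}
The first holds by definition. The second holds because following $y_{i+1..n}$
is a composition of bijections, and hence a bijection $V_i\to V_n$.

\begin{definition}
Let $K$ be a set of states with $K\cap V_n=\Va$. For a state $v\notin V_n$, the
\textbf{restriction} $B^K_v(x)\in\{0,1\}$ indicates that every state
\emph{after} $v$ on the run from $v$ on $x$ lies in $K$. (The state $v$ itself
need not.) We write $B^K=B^K_{v_0}$.
\end{definition}

Since $K\cap V_n=\Va$, we have $B^K_v\le B_v$ pointwise. If $K$ has at most $k$
states per layer, then $B^K_v$ is computed by an ordered branching program of
width $k+1$: idle until the layer of $v$, then follow $B$ from $v$, moving to a
rejecting sink on reaching a state outside $K$.

\begin{lemma}\label{lem:exit}
Let $\gamma\ge0$. If $\E[B^K_v]\le\gamma$ for every state $v\notin K\cup V_n$,
then
\[0\le\E[B]-\E[B^K]\le(n-1)\gamma.\]
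\end{lemma}

\begin{proof}
If $B$ accepts $x$ and $B^K$ does not, there is a last $i\in[n-1]$ with
$v_i(x)\notin K$. Splitting according to this index and state gives
\[
B(x)-B^K(x)=\sum_{i=1}^{n-1}\ \sum_{v\in V_i\setminus K}
\mathbf{1}[v_i(x)=v]\cdot B^K_v(x).
\]
The first factor depends only on $x_{1..i}$ and the second only on
$x_{i+1..n}$. So for uniform $x$, each inner sum has expectation at most
$\sum_{v\in V_i}\Pr[v_i(x)=v]\cdot\gamma=\gamma$.
\end{proof}

\section{One Sample Suffices}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\delta=\eps/(2n)$. By Proposition~\ref{prop:random}, there is a multiset
$S$ of size $\poly(dna/\eps)$ that $\delta$-fools all ordered branching
programs of length $n$ and width $a/\delta+1$. The sampler outputs the fraction
of $x\in S$ such that
\[
\Pr_{y\in S}\bigl[B(x_{1..i}\,y_{i+1..n})=1\bigr]\ge\delta
\qquad\text{for all }i\in[n].
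\]
This takes at most $n|S|^2$ nonadaptive queries.

Let $K=\{v:\E_S[B_v]\ge\delta\}$. Then $K\cap V_n=\Va$, and
by~\eqref{eq:splice} the output is $\E_S[B^K]$. Averaging~\eqref{eq:count} over
$y\in S$ shows that $K$ has at most $a/\delta$ states per layer. Since $S$
fools \emph{all} programs of width $a/\delta+1$, it fools every $B^K_v$, even
though $K$ depends on $S$. Thus for $v\notin K\cup V_n$,
\[
\E[B^K_v]\ \le\ \E_S[B^K_v]+\delta\ \le\ \E_S[B_v]+\delta\ <\ 2\delta.
\]
By Lemma~\ref{lem:exit},
\[
\bigl|\E_S[B^K]-\E[B]\bigr|
\le\bigl|\E_S[B^K]-\E[B^K]\bigr|+\bigl|\E[B^K]-\E[B]\bigr|
\le\delta+2(n-1)\delta\le\eps.\qedhere
\]
\end{proof}

\section{Putting It Together for Arbitrary Samplers}\label{sec:together}

The samplers in Theorem~\ref{thm:reduce} are guaranteed to work only on
permutation programs, and a rejecting sink breaks the permutation property. We
therefore replace the sink by a counter.

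\begin{lemma}\label{lem:perm}
If $K$ has at most $k$ states per layer, where $k\ge1$ is an integer, then
every $B^K_v$ is computed by a permutation branching program of length $n$ and
width $(n+1)k$.
\end{lemma}

\begin{proof}
Say $v\in V_i$. Put $K_i=\{v\}$ and $K_j=K\cap V_j$ for $j>i$, and identify
each of these sets with a subset of $[k]$. For $j>i$ and $\sigma\in[d]$, the
$\sigma$-transitions of $B$ that go from $K_{j-1}$ to $K_j$ form a partial
injection on $[k]$. Extend it to a permutation $\pi_{j,\sigma}$ of $[k]$. Let
$e_{j,\sigma}(u)$ be $0$ if $u$ is in the domain of the partial injection, and
$1$ otherwise.

The new program has states $[k]\times\Z_{n+1}$, starts at $(v,0)$, and accepts
$\Va\times\{0\}$. It idles for $i$ steps, and on reading $\sigma$ at step $j>i$
it applies the bijection
\[(u,c)\longmapsto\bigl(\pi_{j,\sigma}(u),\ c+e_{j,\sigma}(u)\bigr).\]
As long as the run of $B$ after $v$ stays in $K$, the first coordinate follows
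it and the counter is $0$. If the run reaches a state outside $K$, the counter
becomes $1$, and it cannot wrap around to $0$ in the at most $n-1$ remaining
steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
\emph{The sampler.} Let $\delta=\eps/(2n)$ and $w=(n+1)a/\delta$. Let $H$ be
the set of queries that $\samp_{n,w,\delta/2}$ makes to the zero function. (Both
constant functions are permutation programs of width $w$.) Then
\begin{equation}\label{eq:hit}
\text{every permutation program $g$ of width $w$ that vanishes on $H$ has }
\E[g]\le\delta,
\end{equation}
because the sampler gives the same output on $g$ as on the zero function, and
this output is within $\delta/2$ of both $\E[g]$ and $0$. Taking $g=1$ shows
that $H$ is nonempty.

Let $L=\{v:B_v(y)=1\text{ for some }y\in H\}$. Then $L\cap V_n=\Va$, and
by~\eqref{eq:count} the set $L$ has at most $a|H|$ states per layer. By
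Lemma~\ref{lem:perm}, $B^L$ is a permutation program of width $w'=(n+1)a|H|$.
By~\eqref{eq:splice},
\begin{equation}\label{eq:eval}
B^L(x)=\bigwedge_{i=1}^n\ \bigvee_{y\in H}B(x_{1..i}\,y_{i+1..n}).
\end{equation}
The sampler $\samp'_{n,a,\eps}$ runs $\samp_{n,w',\eps/2}$ on $B^L$, answering
each query by making all $n|H|$ queries to $B$ in~\eqref{eq:eval}. Its output
is within $\eps/2$ of $\E[B^L]$.

\medskip\noindent
\emph{The error.} Let $K=\{v\in L:\E[B_v]>\delta\}$, so that $K\cap V_n=\Va$.
Averaging~\eqref{eq:count} over all $y$ shows that $K$ has at most $a/\delta$
states per layer. By Lemma~\ref{lem:perm}, every $B^K_v$ is a permutation
program of width $w$. Now let $v\notin K\cup V_n$. Either $\E[B_v]\le\delta$,
or $B_v$ vanishes on $H$. Since $B^K_v\le B_v$, we get $\E[B^K_v]\le\delta$ in
both cases, using~\eqref{eq:hit} in the second. Lemma~\ref{lem:exit} and
$K\subseteq L$ give
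\[\E[B]-\eps/2\ \le\ \E[B^K]\ \le\ \E[B^L]\ \le\ \E[B].\]
Hence the output is within $\eps$ of $\E[B]$.

\medskip\noindent
\emph{The resources.} The quantities $w$, $|H|$ and $w'$ are all
$\poly(dna/\eps)$, and therefore so is the number of queries. As $H$ does not
depend on $B$, the new sampler is nonadaptive if $\samp_{n,w',\eps/2}$ is.

If the given samplers are explicit, both of those we use run in space
$O(\log(dna/\eps))$. We never store a query, but recompute its symbols as
needed. For the elements of $H$, we rerun the first sampler with every answer
equal to $0$; this also lets us skip repeats and compute $|H|$. For the current
query $x$ of the second sampler, we rerun that sampler from the saved
configuration in which it began writing $x$, which involves no oracle calls.
Evaluating~\eqref{eq:eval} thus needs only a constant number of configurations
and counters, and $\samp'_{n,a,\eps}$ runs in space $O(\log(dna/\eps))$.
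\end{proof}

\appendix

\section{Random Samples Fool Narrow Programs}\label{app:random}

We include the following standard fact for completeness.

\begin{proposition}\label{prop:random}
For all integers $n\ge1$ and $w\ge2$ and all $\delta\in(0,1)$, there is a
multiset $S\subseteq[d]^n$ of size $O(dnw\log(w)/\delta^2)$ that $\delta$-fools
all ordered branching programs of length $n$ and width $w$.
\end{proposition}

\begin{proof}
After padding with unreachable states, we may identify each layer with $[w]$.
Counting start states, accept sets, and transition functions, there are at most
$N=w\cdot2^w\cdot w^{dnw}$ programs. Hoeffding's inequality~\cite{Hoe63} says
that the average of $m$ independent $\{0,1\}$-valued random variables differs
from its expectation by more than $\delta$ with probability at most
$2e^{-2\delta^2m}$. So if $S$ consists of $m$ independent uniform strings, the
probability that $|\E_S[g]-\E[g]|>\delta$ for some program $g$ is at most
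$2Ne^{-2\delta^2m}$. This is less than $1$ once $m>\ln(2N)/(2\delta^2)$.
\end{proof}

\end{document}
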